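\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Logarithmic stability for cavities in the Generalized Plane
Stress problem via the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Morassi, Rosset and Vessella proved that one boundary measurement
determines, with logarithmic stability, the cavities in a thin
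inhomogeneous isotropic plate loaded in its plane. We give a short
proof of their theorem which uses no Carleman estimate and quotes no
unique continuation result. We encode the stress in a solution of a
first order $\db$-system, reflect this solution across the boundary
of the cavity, and obtain all the continuation estimates from the
maximum modulus principle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the detection of a cavity $D$ in a thin elastic plate with
middle plane $\Omega\subset\R^2$, loaded along its edge by an
in-plane force field $\widehat N$. In the Generalized Plane Stress
model, the displacement $a$ and the stress $N=\C\nabla a$ satisfy
\begin{equation}
\label{eq:GPS}
\left\{
\begin{array}{ll}
\divrg N=0, & \hbox{in } \Omega\setminus\overline D,\\
Nn=\widehat N, & \hbox{on } \partial\Omega,\\
Nn=0, & \hbox{on } \partial D,
\end{array}
\right.
\end{equation}
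where $\C=\C(x)$ is a known isotropic elasticity tensor. Suppose that
two cavities produce displacements which, up to a rigid displacement,
differ by at most $\varepsilon$ on a portion $\Sigma$ of
$\partial\Omega$. Morassi, Rosset and Vessella
\cite[Theorem 3.1]{MRV} showed that then
\begin{equation}
\label{eq:intro}
d_{\mathcal H}(\overline{D_1},\overline{D_2})
\leq C|\log\varepsilon|^{-\eta}.
\end{equation}
Our purpose is to prove \eqref{eq:intro}, under the same hypotheses,
by more elementary means.

The main difficulty is to show that the stress vanishes at most
polynomially at a point of $\partial D$. In \cite{MRV} this is
deduced, through the Airy function, from the three spheres inequality
for clamped plates of Alessandrini, Rosset and Vessella \cite{ARV};
see also \cite{MRV2}. That inequality rests on a conformal
flattening, a biharmonic reflection formula, a Carleman estimate for
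$\Delta^2$, and Hardy's inequality, which is needed because the
reflected equation contains derivatives up to order six. The proof in
\cite{MRV} also imports an interior vanishing rate for plates and,
from \cite{MR}, propagation of smallness and two stability estimates
for the Cauchy problem for the Lam\'e system. More recently, Liu,
Tian and Yang \cite{LTY} have obtained boundary doubling for clamped
eigenfunctions of $\Delta^2$ in smooth domains of any dimension, by
combining reflection with a microlocal Carleman estimate.

Here all these continuation results are replaced by the inequality
\begin{equation*}
\sup_A|W|\leq\sup_{\partial A}|W|+4R\sup_A|\db W|,
\qquad A\subset B_R,
\end{equation*}
applied to solutions multiplied by explicit holomorphic functions.
The stress and one of its derivatives form a vector $U$ with
$|\db U|\leq C|U|$, so the multipliers $z^{-m}$ settle the interior
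estimates and the Cauchy problem. Across the flattened boundary
$\{y=0\}$ of the cavity, $U$ has a reflection which satisfies an
inequality of the same kind, with an error $y^2|\nabla U|$. The key
observation is that the multiplier $z^{-m}e^{-imz}$ gives $U$ an
additional decay $e^{-my}$, which absorbs this error uniformly in
$m$. Besides elementary geometry, we quote only Korn's inequality,
Schauder estimates, and trace and interpolation inequalities.

Several ingredients have a long history. The complex stress variables
are those of Kolosov and Muskhelishvili \cite{Mu}, and first order
methods were applied to interior unique continuation for the plane
Lam\'e system in \cite{Es,DLW}. The use of the Cauchy integral with
weights $z^{-m}$ goes back to Carleman \cite{Ca} and to Hartman and
Wintner \cite{HW}. The plan of flattening conformally and then
reflecting comes from \cite{ARV}, and our reflection is a first order
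relative of Duffin's formula \cite{Du}. Weights which grow away from
the boundary are customary in boundary Carleman estimates, as in
\cite{LTY}. Finally, like \cite{MR,MRV}, we follow \cite{ABRV} in
bounding the energy in $D_2\setminus\overline{D_1}$ from both sides
and in improving a rough estimate once the cavities are known to be
close.

Sections \ref{sec:notation} and \ref{sec:IP} fix the notation and
state the theorem. The first order system and its reflection are
derived in Section \ref{sec:Kolosov}, and the theorem is proved in
Section \ref{sec:proof}. Section \ref{sec:several} is a supplement,
needed only when $\Sigma$ meets more than one component of
$\partial\Omega$.

\section{Notation}
\label{sec:notation}

Points and vectors of $\R^2$ are identified with complex numbers, and
$\partial=\frac12(\partial_1-i\partial_2)$,
$\db=\frac12(\partial_1+i\partial_2)$. We write $B_r(P)$ for the open
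disc with center $P$ and radius $r$, $B_r=B_r(0)$,
$B_r^+=B_r\cap\{\operatorname{Im}z>0\}$, and $2B$, $4B$ for the
concentric dilates of a disc $B$. For an open set $A$ we put
\begin{equation*}
A_t=\{x\in A\ |\ \dist(x,\partial A)>t\}.
\end{equation*}
The Hausdorff distance is $d_{\mathcal H}$, the space of
infinitesimal rigid displacements is $\mathcal R_2$, and a dot
denotes the Euclidean product of vectors or matrices.

\begin{definition}[$C^{j,\alpha}$ regularity]
A set $S\subset\partial A$ is \emph{of class $C^{j,\alpha}$ with
constants $r_0$, $M_0$} when each of its points is the origin of
Cartesian coordinates in which, inside the rectangle
$R_{r_0,2M_0r_0}=\{|x_1|<r_0,\ |x_2|<2M_0r_0\}$, the set $A$ is given
by $x_2>g(x_1)$, with $g(0)=g'(0)=0$ and
$\|g\|_{C^{j,\alpha}([-r_0,r_0])}\leq M_0r_0$.
\end{definition}

As in \cite{MRV}, all norms are computed with $r_0$ as the unit of
length for the independent variable.

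\section{Inverse problem and main result}
\label{sec:IP}

\noindent\textit{i) A priori information on the geometry.}

Fix $r_0,M_1>0$, $M_0\geq\frac12$ and $0<\alpha\leq1$. The domain
$\Omega$ has diameter at most $M_1r_0$. The cavity $D\subset\Omega$
is open, $\Omega\setminus D$ is connected, and
$\dist(D,\partial\Omega)\geq2M_0r_0$. The set $\Sigma$ is open in
$\partial\Omega$ and contains
$\partial\Omega\cap R_{r_0,2M_0r_0}(P_0)$ for some $P_0\in\Sigma$.
The sets $\partial\Omega$, $\Sigma$ and $\partial D$ are of class
$C^{1,\alpha}$, $C^{2,\alpha}$ and $C^{6,\alpha}$ respectively, with
constants $r_0$, $M_0$.

\medskip
\noindent\textit{ii) A priori information on the load.}

The field $\widehat N\in H^{-1/2}(\partial\Omega,\R^2)$ is nonzero,
has compact support in $\Sigma$, annihilates $\mathcal R_2$, and
satisfies
\begin{equation}
\label{eq:F}
\|\widehat N\|_{H^{-1/2}(\partial\Omega)}
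\leq F\|\widehat N\|_{H^{-1}(\partial\Omega)}.
\end{equation}

\noindent\textit{iii) A priori information on the material.}

The plate has thickness $h$, and the stress is related to the strain
$\epsilon=\frac12(\nabla a+\nabla^Ta)$ by
\begin{gather*}
N=\C\nabla a=\frac{Eh}{1-\nu^2}
\big((1-\nu)\epsilon+\nu(\tr\epsilon)I\big),\\
E=\frac{\mu(2\mu+3\lambda)}{\mu+\lambda},\qquad
\nu=\frac{\lambda}{2(\mu+\lambda)}.
\end{gather*}
The Lam\'e moduli satisfy $\mu\geq\alpha_0>0$ and
$2\mu+3\lambda\geq\gamma_0>0$, and their $C^4(\overline\Omega)$ norms
are at most $\Lambda_0$. In particular, $E$ is bounded away from
zero, and $N\cdot\nabla a$, $|N|^2$ and $|\epsilon|^2$ are
comparable.

\medskip
The \emph{a priori data} are $h$, $\alpha_0$, $\gamma_0$,
$\Lambda_0$, $\alpha$, $M_0$, $M_1$, $F$. Put
$X=\Omega\setminus\overline D$. The solution of \eqref{eq:GPS} is the
unique $a\in H^1(X,\R^2)$ such that
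\begin{equation}
\label{eq:weak}
\int_XN\cdot\nabla u=\int_{\partial\Omega}\widehat N\cdot u,
\qquad\hbox{for every } u\in H^1(X,\R^2),
\end{equation}
and such that $a$ and $\nabla a-\nabla^Ta$ have mean zero in $X$.

\begin{theo}[Stability result]
\label{theo:main}
Assume i)--iii) for two cavities $D_1$, $D_2$, and let $a^{(1)}$,
$a^{(2)}$ be the corresponding solutions. If
$0<\varepsilon<\|\widehat N\|_{H^{-1/2}(\partial\Omega)}$ and
\begin{equation}
\label{eq:data}
\min_{r\in\mathcal R_2}\|a^{(1)}-a^{(2)}-r\|_{L^2(\Sigma)}
\leq r_0\varepsilon,
\end{equation}
then
\begin{equation}
\label{eq:main}
d_{\mathcal H}(\overline{D_1},\overline{D_2})\leq Cr_0
\left|\log\frac{\varepsilon}
{\|\widehat N\|_{H^{-1/2}(\partial\Omega)}}\right|^{-\eta},
\end{equation}
with $C,\eta>0$ determined by the a priori data.
\end{theo}

\begin{rem}
An upper bound on $\varepsilon$ is implicit in \cite{MRV}, since the
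right side of \eqref{eq:main} tends to zero as
$\varepsilon\to\infty$. The cavities may be disconnected. The proof
below uses only the $C^{3,\alpha}$ bounds on $\partial D_i$.
\end{rem}

By scaling and linearity we assume from now on that $r_0=1$ and
$\|\widehat N\|_{H^{-1/2}(\partial\Omega)}=1$. Positive constants
depend only on the a priori data. The letters $C$, $c$, $\theta$ may
change from line to line, and a subscript, as in $C_t$, marks the
dependence on a further parameter. We shall use four standard facts.

\begin{itemize}
\item[(S1)] Let $A=\Omega$ or $A=X$, and $0<t\leq1$. Then
$|A\setminus A_t|\leq Ct$. A path in $A$ with ends in $A_t$ can be
modified within $A\setminus A_t$ so as to lie in $A_{ct}$: push it
along a continuous inward field transversal to $\partial A$.

\item[(S2)] Let $\rho$ be the signed distance from $\partial D$,
positive outside $D$. For some $r_1\leq\frac14$, $\rho$ is bounded in
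$C^3$ on $\{|\rho|\leq r_1\}$, the unit field $n=\nabla\rho$ is
constant there along normal segments, and $\partial D$ has interior
and exterior tangent discs of radius $r_1$ \cite[\S14.6]{GT}.

\item[(S3)] Let $\delta=\alpha/2$. By Korn's inequality \cite{AMR}
and the local Schauder estimates for the traction problem \cite{ADN},
$a\in C^4(X)$ and
\begin{equation*}
\|a\|_{H^1(X)}\leq C,\qquad
\|a\|_{C^{3,\delta}(X\cap\Omega_t)}\leq C_t.
\end{equation*}

\item[(S4)] On a disc or an interval $B$ of radius $s\leq1$ one has
the interpolation inequality
\begin{equation*}
\|u\|_{C^2(B)}\leq C\big(s^{-3}\|u\|_{L^2(B)}
+s^\delta\|u\|_{C^{2,\delta}(B)}\big).
\end{equation*}
\end{itemize}

\section{Kolosov's transformation}
\label{sec:Kolosov}

Put $k=Eh$ and $\kappa=(1+\nu)/k$, and define $U=(v,q,f)$ by
\begin{equation*}
v=\frac{N_{11}+N_{22}}{k},\qquad
q=N_{22}-N_{11}+2iN_{12},\qquad f=\partial v.
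\end{equation*}
Thus $c|N|\leq|U|\leq C(|N|+|\nabla N|)$. The matrix $N$ acts on a
vector $\xi$ by $2N\xi=kv\xi-\bar q\bar\xi$. Hence $\divrg N=0$
becomes $\db q=\partial(kv)$, and $Nn=0$ becomes
\begin{equation}
\label{eq:bc}
q=k\bar n^2v,\qquad\hbox{on }\partial D.
\end{equation}
The constitutive law gives $(\tr\epsilon)I-\epsilon=vI-\kappa N$, and
Saint-Venant's compatibility equation says that the double divergence
of this matrix is zero. Since $\divrg N=0$, it reads
\begin{equation}
\label{eq:comp}
\Delta v=\nabla^2\kappa\cdot N.
\end{equation}
With $b=-\frac14\db^2\kappa$ and $b_0=\frac18k\Delta\kappa$, and
recalling that $v$ is real, we arrive at the system
\begin{equation}
\label{eq:system}
\db v=\bar f,\qquad
\db q=kf+v\,\partial k,\qquad
\db f=bq+\bar b\bar q+b_0v.
\end{equation}
It is linear over $\R$ and its coefficients are bounded in $C^2$.
Every solution therefore satisfies, for a constant $K\geq1$,
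\begin{equation}
\label{eq:ineq}
|\db U|\leq K|U|.
\end{equation}

To reflect $U$, we need a companion which equals $\overline U$ on
$\partial D$ and nearly satisfies \eqref{eq:ineq}.

\begin{prop}[Reflection]
\label{prop:reflection}
On $\{0\leq\rho\leq r_1\}$ there is a continuous function $U^*$, of
class $C^1$ where $\rho>0$, such that $U^*=\overline U$ on
$\partial D$, $|U^*|\leq C(|N|+|\nabla N|+|\nabla^2N|)$, and
\begin{equation}
\label{eq:star}
|\db U^*|\leq C\big(|U|+|U^*|+\rho^2|\nabla U|\big).
\end{equation}
\end{prop}

\begin{proof}
On $\partial D$ we have $\bar v=v$ and $\bar q=n^4q$. To express
$\bar f$, apply the tangential operator $T=\partial-\bar n^2\db$ to
\eqref{eq:bc} and use \eqref{eq:system}. With
$\ell=\bar n^2\partial k+T(k\bar n^2)$, the result is
\begin{equation}
\label{eq:bc2}
\partial q=2k\bar n^2f-k\bar n^4\bar f+\ell v,
\qquad\hbox{on }\partial D.
\end{equation}
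We now correct $\partial q$ without changing its boundary values. Set
\begin{equation*}
Q=\partial q+\beta\,\partial f,\qquad
\beta=-2\rho k\bar n+2\rho^2\bar n\,\db(k\bar n).
\end{equation*}
Since $\db\rho=n/2$, we have
$k+\db\beta=2\rho^2\,\db\big(\bar n\,\db(k\bar n)\big)=O(\rho^2)$.
Apply $\partial$ to the last two equations in \eqref{eq:system}. As
$\partial v=f$ and $\partial\bar q=\overline{\db q}$ are $O(|U|)$, we
get
\begin{align*}
\db Q&=(k+\db\beta)\,\partial f+\beta b\,\partial q+O(|U|)\\
&=(k+\db\beta-b\beta^2)\,\partial f+\beta bQ+O(|U|).
\end{align*}
Hence $|\db Q|\leq C(|U|+|Q|+\rho^2|\nabla U|)$. Define
\begin{equation*}
U^*=\big(v,\ n^4q,\ 2n^2f+k^{-1}n^4(\ell v-Q)\big).
\end{equation*}
By \eqref{eq:bc2}, $U^*=\overline U$ on $\partial D$. The functions
$n$, $k^{-1}$, $\ell$ are bounded in $C^1$, and
$|Q|\leq C(|U|+|U^*|)$, so \eqref{eq:star} follows. The remaining
assertions are clear from (S3).
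\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{lem}[Maximum Modulus Principle]
\label{lem:max}
Let $A$ be an open subset of a disc of radius $R$. Let $W$ be a
complex vector function, continuous in $\overline A$ and $C^1$ in $A$
except possibly on a line. Then
\begin{equation}
\label{eq:max}
\sup_A|W|\leq\sup_{\partial A}|W|+4R\sup_A|\db W|.
\end{equation}
If $|\db W|\leq|W|/(8R)$ and $H$ is a scalar function holomorphic
near $\overline A$, then
\begin{equation}
\label{eq:max2}
\sup_A|HW|\leq2\sup_{\partial A}|HW|.
\end{equation}
\end{lem}

\begin{proof}
We may suppose that $\db W$ is bounded. The area integral
$W_0(z)=\frac1\pi\int_A\frac{\db W(\zeta)}{z-\zeta}$ is continuous
and bounded by $2R\sup_A|\db W|$. The difference $W-W_0$ is
holomorphic in $A$, also across the line by Morera's theorem. Its
modulus is therefore largest on $\partial A$, which gives
\eqref{eq:max}. For \eqref{eq:max2}, apply \eqref{eq:max} to $HW$.
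\end{proof}

\begin{prop}[Propagation of Smallness]
\label{prop:PS}
Let $r_*=1/(32K)$. In each statement, $W$ is a solution of
\eqref{eq:system} with $|W|\leq1$ on the indicated set.
\begin{itemize}
\item[(a)] Let the set be an open subset $A$ of $\{r<|z-z_0|<4r\}$,
with $r\leq r_*$, and let $W$ be continuous in $\overline A$. If
$|W|\leq\sigma$ on $\partial A\cap B_{4r}(z_0)$, then
$|W|\leq4\sqrt\sigma$ in $A\cap B_{2r}(z_0)$.
\item[(b)] Let the set be $\bigcup_{j=0}^J\overline{4B^j}$, where the
$B^j$ are discs of radius at most $r_*$ and $B^{j+1}\subset2B^j$.
Then $\sup_{B^J}|W|\leq16(\sup_{B^0}|W|)^{2^{-J}}$.
\item[(c)] Let the set be the $5t$-neighbourhood, contained in
$\Omega$, of a path from $x$ to $x'$, with $t\leq r_*$. Then
$\sup_{B_t(x')}|W|\leq16(\sup_{B_t(x)}|W|)^{\theta_t}$.
\end{itemize}
\end{prop}

\begin{proof}
For (a) we may take $0<\sigma\leq1$. By \eqref{eq:max2} with
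$H=(z-z_0)^{-m}$, we have $|W|\leq2\max\{2^m\sigma,2^{-m}\}$ in
$A\cap B_{2r}(z_0)$ for every integer $m\geq0$. Choose $m$ with
$2^{-m}\leq\sqrt\sigma<2^{1-m}$. Iterating (a) on full annuli gives
(b). For (c), take a shortest sequence of points of the path which
leads from $x$ to $x'$ in steps of length at most $t$. Its points of
even index are $t$-separated, so it has at most $Ct^{-2}$ terms.
Apply (b) to the discs of radius $t$ about these points.
\end{proof}

\begin{prop}[Lower Bound in the Interior]
\label{prop:interior}
If $B_r(x)\subset X$, then $\int_{B_r(x)}|N|^2\geq c_r$.
\end{prop}

\begin{proof}
The space $H^1(\partial\Omega)$ embeds in
$W^{2/3,3}(\partial\Omega)$, the trace space of $W^{1,3}(\Omega)$. By
\eqref{eq:F}, \eqref{eq:weak}, H\"older's inequality, (S1) and (S3),
\begin{equation*}
F^{-1}\leq\|\widehat N\|_{H^{-1}(\partial\Omega)}
\leq C\|N\|_{L^{3/2}(X)}\leq C\Big(t^{1/6}+\sup_{X_t}|N|\Big).
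\end{equation*}
Fixing $t$ small, we find $x'\in X_c$ with $|U(x')|\geq c$. Join $x$
to $x'$ by a path in $X_{c_r}$, using (S1). Proposition
\ref{prop:PS}(c), applied to $U/C_r$, gives a point of $B_{r/2}(x)$
where $|U|\geq c_r$. Now apply (S4) to $N$ on a disc about this
point, with radius small in terms of $r$.
\end{proof}

\begin{prop}[Finite Vanishing Rate at the Boundary]
\label{prop:boundary}
There is a constant $\tau>0$ such that, for $P\in\partial D$ and
$0<r\leq r_1$,
\begin{equation*}
\int_{B_r(P)\cap X}|N|^2\geq cr^\tau.
\end{equation*}
\end{prop}

\begin{proof}
\emph{Flattening and reflection.} Let $\psi$ be harmonic in
$\{0<\rho<r_1\}$, with $\psi=\rho$ on the boundary. It is bounded in
$C^2$ near $\partial D$ by Schauder's estimate. Comparison with a
multiple of the subharmonic function $e^{C\rho}-1$ gives
$\partial_n\psi\geq c$ on $\partial D$. Near $P$, $\psi$ is the
imaginary part of a holomorphic function vanishing at $P$. Inverting
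it, we get a constant $R_0\leq1$ and a conformal map
$\Phi:B_{R_0}^+\to\{0<\rho<r_1\}$ which sends $0$ to $P$ and the
diameter into $\partial D$, with $\Phi$ and $\Phi^{-1}$ bounded in
$C^2$. Write $y=\operatorname{Im}z$ and define
\begin{equation*}
V(z)=U(\Phi(z))\quad(y\geq0),\qquad
V(z)=\overline{U^*(\Phi(\bar z))}\quad(y\leq0).
\end{equation*}
By Proposition \ref{prop:reflection} and (S3), $V$ is continuous and
$|V|\leq C$ in $B_{R_0}$. For $z\in B_{R_0}^+$ we have
\begin{align}
|\db V(z)|&\leq C|V(z)|,\label{eq:V1}\\
|(\db V)(\bar z)|&\leq
C\big(|V(z)|+|V(\bar z)|+y^2|\nabla V(z)|\big),\label{eq:V2}\\
|\nabla V(z)|&\leq Cs^{-1}\sup_{B_s(z)}|V|,
\qquad\hbox{if }B_s(z)\subset B_{R_0}^+.\label{eq:V3}
\end{align}
The last inequality is the interior Schauder estimate for the system
\eqref{eq:system} pulled back by $\Phi$, whose principal part is
$\db$ and whose coefficients are Lipschitz.

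\smallskip
\emph{Two applications of Lemma \ref{lem:max}.} Let $R\leq R_0/2$ be
a small constant, let $0<r<R/6$, and let $m\geq2$ be an integer. Put
\begin{equation*}
M=\max_{r\leq|z|\leq R}|z^{-m}V|,\qquad
L=(2/r)^m\sup_{B_r}|V|+R^{-m}\sup_{B_{2R}}|V|,
\end{equation*}
and $M'=M+e^mL$. The constants below do not depend on $m$, $r$, $R$.

Consider the half annulus $A=\{r/2<|z|<2R,\ y>0\}$. Since
$|e^{-imz}|=e^{my}$ equals $1$ on the real axis and is at most $e^m$
on the two arcs, $|z^{-m}e^{-imz}V|\leq M'$ on $\partial A$. For
small $R$, \eqref{eq:V1} and \eqref{eq:max2} give
\begin{equation}
\label{eq:decay}
|V(z)|\leq2M'|z|^me^{-my},\qquad z\in A.
\end{equation}
Let $r\leq|z|\leq R$ and $y>0$. The disc $B_{y/m}(z)$ lies in $A$,
and on it the right side of \eqref{eq:decay} is at most
$(1+\frac1m)^me^y\leq e^2$ times its value at $z$. By \eqref{eq:V3},
\begin{equation*}
y^2|\nabla V(z)|\leq CM'|z|^m\,my\,e^{-my}\leq CM'|z|^m.
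\end{equation*}
Therefore \eqref{eq:V1} and \eqref{eq:V2} give
$|\db(z^{-m}V)|\leq CM'$ in both halves of the annulus $r<|z|<R$. On
this annulus \eqref{eq:max} reads $M\leq L+CR(M+e^mL)$. Fixing $R$
with $CR\leq\frac12$, we conclude that
\begin{equation}
\label{eq:ML}
M\leq2e^mL.
\end{equation}

\emph{Choice of $m$.} The set $\Phi(B_{R/6}^+)$ contains a disc of
fixed radius. By Proposition \ref{prop:interior} and \eqref{eq:ML},
\begin{equation*}
c\leq\sup_{B_{R/6}}|V|\leq2(R/r)^m\sup_{B_r}|V|+C2^{-m}.
\end{equation*}
Fix $m$ so large that the last term is at most $c/2$. Then
$\sup_{B_r}|V|\geq cr^m$ for all $r<R/6$. In the original variables
this means that, for every $r\leq r_1$, there is
$x\in B_{r/2}(P)\cap X$ at which
$|N|+|\nabla N|+|\nabla^2N|\geq cr^m$. For $s\leq r/4$ the disc
$B_s(x+sn(x))$ lies in $B_r(P)\cap X$ and has $x$ on its boundary, so
(S3) and (S4) give
\begin{equation*}
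cr^m\leq s^{-3}\|N\|_{L^2(B_r(P)\cap X)}+s^\delta.
\end{equation*}
It remains to take for $s$ a small multiple of $r^{m/\delta}$.
\end{proof}

We now place ourselves under the hypotheses of Theorem
\ref{theo:main}. We write $X^{(i)}$, $N^{(i)}$, $U^{(i)}$, $\rho_i$
for the objects associated with $D_i$, and put
\begin{equation*}
W=U^{(1)}-U^{(2)},\qquad\rho_{12}=\min\{\rho_1,\rho_2\},\qquad
d=d_{\mathcal H}(\overline{D_1},\overline{D_2}).
\end{equation*}
In $\Omega_t\cap\{\rho_{12}>0\}$ the function $W$ solves
\eqref{eq:system} and satisfies
$c|N^{(1)}-N^{(2)}|\leq|W|\leq C_t$.

\begin{prop}[Continuation from Cauchy Data]
\label{prop:Cauchy}
There is a disc $B_c(x_0)\subset\Omega\cap B_{1/4}(P_0)$ on which
$|W|\leq C\varepsilon^\theta$.
\end{prop}

\begin{proof}
Let $w=a^{(1)}-a^{(2)}-r$, where $r$ is the minimizer in
\eqref{eq:data}. The trace inequality bounds $r$ in $L^2(\Sigma)$,
hence in $\mathcal R_2$. So $w$ is bounded in
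$H^1(\Omega\cap B_1(P_0))$. It solves $\divrg(\C\nabla w)=0$ there,
with zero traction on the $C^{2,\alpha}$ curve
$\partial\Omega\cap B_1(P_0)$. By Schauder's estimate $w$ is bounded
in $C^{2,\delta}(\overline\Omega\cap B_{1/2}(P_0))$.

By \eqref{eq:data} and (S4), the arclength derivatives $w_{,s}$ and
$w_{,ss}$ are $O(\varepsilon^\theta)$ on
$\partial\Omega\cap B_{1/4}(P_0)$. Let $n$ be the normal to this
curve. The map $\xi\mapsto(\C(\xi\otimes n))n$ is uniformly positive
definite, so the condition $(\C\nabla w)n=0$ expresses $\nabla w$
linearly in terms of $w_{,s}$, with $C^1$ coefficients. Thus
$\nabla w$ and $(\nabla w)_{,s}$ are $O(\varepsilon^\theta)$. The
same map is the coefficient of $w_{,nn}$ in the equation, so
$w_{,nn}=O(\varepsilon^\theta)$ too. Hence
$|W|\leq C\varepsilon^\theta$ on $\partial\Omega\cap B_{1/4}(P_0)$.

Let $B$ be a disc of small fixed radius, externally tangent to
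$\Omega$ at $P_0$. Proposition \ref{prop:PS}(a), with
$A=\Omega\cap4B$, gives $|W|\leq C\varepsilon^{\theta/2}$ in
$\Omega\cap2B$, and this set contains a disc of fixed radius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We may assume that $d>0$ and, exchanging the indices if necessary,
that $d=\max_{\overline{D_2}}\rho_1$. Put
\begin{equation*}
\mathcal E=\int_{D_2\setminus\overline{D_1}}|N^{(1)}|^2.
\end{equation*}
For $0<t\leq r_1/2$, let $G^t$ be the union of those components of
$\Omega\cap\{\rho_{12}>t\}$ whose closure meets $\Sigma$, and let
$S^t=G^t\cap\{\rho_{12}<2t\}$.

\medskip
\textit{Step 1. We have $d^\tau\leq C\mathcal E$.}

Take $x\in\overline{D_2}$ with $\rho_1(x)=d$. If $d\geq r_1$, then
$D_2\cap B_{r_1}(x)$ misses $\overline{D_1}$ and contains a disc of
radius $r_1/2$. Proposition \ref{prop:interior} gives
$\mathcal E\geq c$, which suffices as $d\leq M_1$. If $d<r_1$, let
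$n=\nabla\rho_1(x)$. By maximality, $x\in\partial D_2$ and $n$ is the
outer normal to $D_2$ at $x$. The point $P=x-dn$ lies on
$\partial D_1$, and $B_d(P)\subset B_{r_1}(x-r_1n)\subset D_2$. Apply
Proposition \ref{prop:boundary} with $r=d$.

\medskip
\textit{Step 2. We have $\mathcal E\leq C(t+\sup_{S^t}|W|)$.}

Let $\chi=\min\{1,(\rho_{12}-t)/t\}$ in $G^t$ and $\chi=0$ in the
rest of $\Omega$. This Lipschitz function equals $1$ near $\Sigma$
and $0$ in $D_2$. Taking $u=(1-\chi)a^{(1)}$ in \eqref{eq:weak}, we
get
\begin{equation*}
c\,\mathcal E\leq\int_{X^{(1)}}(1-\chi)N^{(1)}\cdot\nabla a^{(1)}
=\frac1t\int_{S^t}a^{(1)}\cdot N^{(1)}\nabla\rho_{12}.
\end{equation*}
At almost every point of $S^t$ there is an index $i$ with
$\rho_{12}=\rho_i$ and $\nabla\rho_{12}=\nabla\rho_i$. The field
$N^{(i)}\nabla\rho_i$ is Lipschitz and vanishes on $\partial D_i$, so
$|N^{(1)}\nabla\rho_{12}|\leq C(t+|W|)$ at that point. Since
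$|S^t|\leq Ct$ and $|a^{(1)}|\leq C$ on $S^t$, the claim follows.

\medskip
\textit{Step 3. There are constants $d_0,p>0$ such that
$\sup_{S^t}|W|\leq C\varepsilon^{\theta t^p}$ whenever $d\leq d_0$
and $t\leq d_0$.}

The distances from $D_1$ and from $D_2$ differ by at most $d_0$.
Suppose that $\rho_{12}(x)>0$ and $\rho_1(x)\leq r_1/2$, and put
$n=\nabla\rho_1(x)$, $s=\sqrt{d_0}$. For small $d_0$ we have
$\rho_1(x+sn)=\rho_1(x)+s$, and so
\begin{equation*}
s-2d_0\leq\rho_2(x+sn)-\rho_2(x)\leq s\,n\cdot\nabla\rho_2(x)+Cs^2.
\end{equation*}
Thus $\nabla\rho_1\cdot\nabla\rho_2\geq\frac12$ at all such points,
if $d_0$ is small. Now let $x\in S^t$, so that $\rho_1(x)\leq3d_0$.
Integrating in the direction $n=\nabla\rho_1(x)$, we find
\begin{equation}
\label{eq:ray}
\rho_{12}(x+sn)\geq t+s/2,\qquad0\leq s\leq s_0=r_1/4.
\end{equation}
By (S1), $x_0$ is joined to $x+s_0n$ by a path in $(X^{(1)})_c$, with
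$c$ independent of $d_0$. If $d_0\leq c/2$, this path also stays at
distance $c/2$ or more from $D_2$. Propositions \ref{prop:Cauchy} and
\ref{prop:PS}(c) then give $|W|\leq C\varepsilon^\theta$ on a disc of
fixed radius about $x+s_0n$.

For a small constant $\omega<\frac18$, put
$s_{j+1}=s_j-\omega(2t+s_j)$, and let $B^j$ have center $x+s_jn$ and
radius $\omega(2t+s_j)$. Let $J$ be the first index with
$s_{J+1}<0$. Then $x\in B^J$, and $J\leq C|\log t|$ because $2t+s_j$
decreases geometrically. We have $B^{j+1}\subset2B^j$ and, by
\eqref{eq:ray}, $\overline{4B^j}\subset\Omega_{1/2}\cap
\{\rho_{12}>0\}$ for $j\leq J$. Since $2^{-J}\geq t^p$ for a constant
$p$, Proposition \ref{prop:PS}(b) proves the claim.

\medskip
\textit{Step 4. There is a constant $\varepsilon_0>0$ such that
$d\leq d_0$ whenever $\varepsilon\leq\varepsilon_0$.}

Suppose that $\Sigma$ lies in one component of $\partial\Omega$; the
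other case is treated in Section \ref{sec:several}. Then $G^t$ is
connected and contains $x_0$. By (S1), each point of $S^t$ is joined
to $x_0$ by a path in $G^t\cap\Omega_c$. Propositions
\ref{prop:Cauchy} and \ref{prop:PS}(c), with Steps 1 and 2, give
$d^\tau\leq Ct+C_t\varepsilon^{\theta_t}$. Choose first $t$ and then
$\varepsilon_0$ small.

\medskip
\textit{Conclusion.} Put $t=|\log\varepsilon|^{-1/(2p)}$, and
decrease $\varepsilon_0$ so that $t\leq d_0$ for
$\varepsilon\leq\varepsilon_0$. For such $\varepsilon$ the four steps
give
\begin{equation*}
d^\tau\leq C\Big(t+e^{-\theta|\log\varepsilon|^{1/2}}\Big)
\leq C|\log\varepsilon|^{-1/(2p)}.
\end{equation*}
This is \eqref{eq:main} with $\eta=1/(2p\tau)$. For
$\varepsilon_0<\varepsilon<1$, \eqref{eq:main} follows from
$d\leq M_1$.
\end{proof}

\section{Loads on several boundary components}
\label{sec:several}

The proof in \cite{MRV} uses a component of
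$\Omega\setminus\overline{D_1\cup D_2}$ having all of $\Sigma$ on its
boundary. If $\Sigma$ meets several components of $\partial\Omega$,
no such component need exist. Since the statement of the theorem
allows this case, we prove Step 4 for it by compactness. No other
step is affected.

Suppose that there are admissible configurations, with the same a
priori data, for which $\varepsilon\to0$ and $d>d_0$. Translate $P_0$
to the origin. By the Arzel\`a--Ascoli theorem and (S3), along a
subsequence the boundaries converge as local graphs, and the moduli
and displacements converge in $C^3$ away from $\partial\Omega$, up to
the cavities. We keep the same notation for the limits. Then
$D_1\neq D_2$, each $X^{(i)}$ is connected by (S1), and the lower
bounds of Propositions \ref{prop:interior} and \ref{prop:boundary}
persist. By Propositions \ref{prop:Cauchy} and \ref{prop:PS}(c),
$N^{(1)}=N^{(2)}$ in the component $G$ of $X^{(1)}\cap X^{(2)}$
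adjacent to $P_0$.

One of the sets $X^{(i)}$, say $X^{(1)}$, differs from $G$. Being
connected, it contains a point of $\partial G$, necessarily on
$\partial D_2$. Let $\Gamma$ be the component of
$\partial D_2\setminus\overline{D_1}$ through this point. Then
$\Gamma\subset\partial G$, so $N^{(1)}$ has zero traction on
$\Gamma$. If $\Gamma$ were a closed curve, it would be the whole
boundary of a component $D'$ of $D_2$, because $X^{(2)}$ is
connected. The energy identity would then give $N^{(1)}=0$ in
$D'\setminus\overline{D_1}$, contrary to Proposition
\ref{prop:interior}. So $\Gamma$ has an endpoint on $\partial D_1$.
Choose coordinates with this point as origin and with
$\nabla\rho_1(0)=(0,1)$.

In $X^{(1)}$ near $0$, take the Airy function $\varphi$ defined by
\begin{equation*}
\varphi_{,22}=N^{(1)}_{11},\quad\varphi_{,11}=N^{(1)}_{22},\quad
\varphi_{,12}=-N^{(1)}_{12},\quad\varphi(0)=0,\quad\nabla\varphi(0)=0.
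\end{equation*}
Along a curve of zero traction $\nabla\varphi$ is constant. Hence
$\varphi$ and $\nabla\varphi$ vanish on both $\partial D_1$ and
$\Gamma$ near $0$. Let $M(r)=\sup_{B_r\cap X^{(1)}}|N^{(1)}|$. By
Proposition \ref{prop:boundary}, $r^{-\tau}M(r)\to\infty$ as $r\to0$.
So there are $t_j\to0$ with $M(r)\leq(r/t_j)^\tau M(t_j)$ for
$t_j\leq r\leq r_1$. By the rescaled Korn and Schauder estimates, a
subsequence of $\varphi(t_jx)/(t_j^2M(t_j))$ converges in $C^3$,
locally up to the boundary, to a function $\varphi_\infty\not\equiv0$
of polynomial growth on $\{x_2\geq0\}$. It is biharmonic by
\eqref{eq:comp}, and it vanishes with its gradient on $\{x_2=0\}$.
Derivative estimates on large half discs show that it is a
polynomial.

Let $l$ be a nonzero real linear form vanishing on the tangent to
$\Gamma$ at $0$. We claim that $x_2^2l^2$ divides $\varphi_\infty$.
If $\Gamma$ is transversal to $\partial D_1$, this holds because
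$\varphi_\infty$ vanishes to second order on two distinct lines. If
it is tangent, $\varphi$ has double zeros at both ends of each short
vertical segment joining the two curves. By Rolle's theorem
$\partial_2^2\varphi$ and $\partial_2^3\varphi$ each vanish somewhere
on the segment, and in the limit $x_2^4$ divides $\varphi_\infty$.

A nonzero homogeneous part of $\varphi_\infty$, of degree $j$, is
therefore a biharmonic polynomial $x_2^2l^2\Pi$, with $\Pi$ real and
of degree $j-4$. On the unit circle it contains only the frequencies
$\pm j$ and $\pm(j-2)$, so it is orthogonal to $\Pi$. Thus
$\int_{\partial B_1}x_2^2l^2\Pi^2=0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the
boundary for solutions of elliptic partial differential equations
satisfying general boundary conditions II, \emph{Comm. Pure Appl.
Math.} 17 (1964), 35--92.

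\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset, S. Vessella,
Optimal stability for inverse elliptic boundary value problems with
unknown boundaries, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4)
29 (2000), 755--806.

\bibitem{AMR} G. Alessandrini, A. Morassi, E. Rosset, The linear
constraints in Poincar\'e and Korn type inequalities, \emph{Forum
Math.} 20 (2008), 557--569.

\bibitem{ARV} G. Alessandrini, E. Rosset, S. Vessella, Optimal three
spheres inequality at the boundary for the Kirchhoff--Love plate's
equation with Dirichlet conditions, \emph{Arch. Ration. Mech. Anal.}
231 (2019), 1455--1486.

\bibitem{Ca} T. Carleman, Sur un probl\`eme d'unicit\'e pour les
syst\`emes d'\'equations aux d\'eriv\'ees partielles \`a deux
variables ind\'ependantes, \emph{Ark. Mat. Astr. Fys.} 26B (1939),
no.~17.

\bibitem{DLW} B. Davey, C.-L. Lin, J.-N. Wang, Liouville-type theorem
for the Lam\'e system with singular coefficients, \emph{Proc. Amer.
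Math. Soc.} 147 (2019), 2619--2624.

\bibitem{Du} R. J. Duffin, Continuation of biharmonic functions by
reflection, \emph{Duke Math. J.} 22 (1955), 313--324.

\bibitem{Es} L. Escauriaza, Unique continuation for the system of
elasticity in the plane, \emph{Proc. Amer. Math. Soc.} 134 (2006),
2015--2018.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HW} P. Hartman, A. Wintner, On the local behavior of
solutions of non-parabolic partial differential equations,
\emph{Amer. J. Math.} 75 (1953), 449--476.

\bibitem{LTY} H. Liu, L. Tian, X. Yang, Sharp bounds for the nodal
measure of clamped plate eigenfunctions in smooth domains,
arXiv:2611.21193 (2026).

\bibitem{MR} A. Morassi, E. Rosset, Stable determination of cavities
in elastic bodies, \emph{Inverse Problems} 20 (2004), 453--480.

\bibitem{MRV2} A. Morassi, E. Rosset, S. Vessella, Doubling
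inequality at the boundary for the Kirchhoff--Love plate's equation
with Dirichlet conditions, arXiv:1906.08642 (2019).

\bibitem{MRV} A. Morassi, E. Rosset, S. Vessella, Optimal
identification of cavities in the Generalized Plane Stress problem in
linear elasticity, \emph{J. Eur. Math. Soc.} 25 (2023), 681--702;
arXiv:2001.04805.

\bibitem{Mu} N. I. Muskhelishvili, \emph{Some Basic Problems of the
Mathematical Theory of Elasticity}, Noordhoff, 1953.

\end{thebibliography}

\end{document}
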